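\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\rig}{\lambda_{\mathrm{rig}}}
\newcommand{\iM}[1]{\int_{\M}{#1}\,d\nu}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathsf e}
\newcommand{\m}{\mathsf m}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title{Rigidity for the Liouville equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolbeault, Esteban and Jankowiak proved that, on a closed surface, the equation
$-\frac12\Delta u+\lambda=e^u$ has only constant solutions for
$0<\lambda<\lambda_\star$, where $\lambda_\star$ is a non-local curvature
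constant. We prove rigidity for small $\lambda$ on every closed manifold of
every dimension, although the equation is supercritical in dimension three and
higher. No symmetry, stability or energy bound is assumed, and the range depends
only on the dimension, the diameter and a two-sided curvature bound. On round
spheres and their products, the rigidity threshold is the first eigenvalue up to
a universal factor, independent of the dimension. We also show that no estimate
in terms of $\lambda_\star$, or of a positive lower curvature bound, can hold in
dimension three or higher. On surfaces, rigidity extends strictly beyond
$\lambda_\star$ whenever $\lambda_\star$ is below the bifurcation value.
\end{abstract}

\maketitle

Let $(\M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$, and
let $\nu$ be its Riemannian measure divided by the total volume. We write
$\lambda_1$ for the first positive eigenvalue of $-\Delta$, $\sec$ for the
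sectional curvature, $\mathrm Hu$ for the Hessian of $u$ and $\mathrm Lu$ for
its trace free part. Our subject is the equation
\begin{equation}\label{EL}
-\,\frac12\,\Delta u+\lambda=e^u
\end{equation}
and its \emph{rigidity threshold}
\[
\rig:=\sup\big\{\Lambda\ge0\,:\ \text{for all }\lambda\in(0,\Lambda),
\text{ every smooth solution of \eqref{EL} is constant}\big\}\,.
\]
J.~Dolbeault, M.J.~Esteban and G.~Jankowiak proved in \cite[Theorem~1]{DEJ} that
$\rig\ge\lambda_\star$ if $d=2$ and $\lambda_\star>0$. In the variable
$v=e^{-u/2}$, their constant is
\[
\lambda_\star=\inf_{v>0,\ \nabla v\not\equiv0}\
\frac{\iM{\big(\|\mathrm Lv\|^2+\Ric(\nabla v,\nabla v)\big)\,v^{-1}}}
{\iM{|\nabla v|^2\,v^{-1}}}\,.
\]
They also showed that their method stops at $d=2$. The quantities $\rig$,
$\lambda_\star$ and $\lambda_1$ scale in the same way, so we do not normalize
the volume. Our main result requires neither $d=2$ nor $\lambda_\star>0$.

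\begin{Thm}\label{Thm:Main}
For every $d\ge2$ and $\kappa\ge0$ there is $c(d,\kappa)>0$ such that, if
$|\sec|\,(\diam\M)^2\le\kappa$, then
\[
\rig\ge\frac{c(d,\kappa)}{(\diam\M)^2}\,.
\]
In particular, $\rig>0$ on every closed connected manifold.
\end{Thm}

On model spaces we find the order of magnitude of the threshold, uniformly in the
dimension.

\begin{Thm}\label{Thm:Sphere}
There is a universal constant $c>0$ such that
\[
c\,\lambda_1\le\rig\le\lambda_1/2
\]
whenever $\M$ is a finite product of round spheres and circles, of arbitrary
dimensions and radii. On the unit sphere $\Sph^d$ with $d\ge3$, we have
$c\,d\le\rig<d/2$.
\end{Thm}

The most natural extension of \cite{DEJ} would be a bound
$\rig\ge c(d)\,\lambda_\star$, or at least $\rig\ge c(d)$ when $\Ric\ge d-1$.
Both are false.

\begin{Thm}\label{Thm:Counter}
For every $d\ge3$ and every $\lambda>0$, there is a smooth metric on $\Sph^d$
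with $\sec\ge1$ for which \eqref{EL} has a smooth non-constant solution.
\end{Thm}

These metrics satisfy $\lambda_\star\ge d-1$, $\lambda_1\ge d$ and
$\diam\le\pi$. Hence the upper curvature bound cannot be removed from
Theorem~\ref{Thm:Main}, and Theorem~\ref{Thm:Sphere} does not extend to all
positively curved manifolds. Finally, we enlarge the range of \cite{DEJ} on
surfaces.

\begin{Thm}\label{Thm:Surface}
Let $d=2$. If $\M$ is not a round sphere, every smooth solution of \eqref{EL}
with $0<\lambda\le\lambda_\star$ is constant. If $\lambda_\star<\lambda_1/2$,
then $\rig>\max\{\lambda_\star,0\}$.
\end{Thm}

For $d=2$, Eq.~\eqref{EL} is the Euler-Lagrange equation of the
Moser-Trudinger-Onofri inequality, and the mere positivity of $\rig$ follows
from the estimates of H.~Brezis and F.~Merle \cite{BM}. Isoperimetric methods
give explicit ranges \cite{LL}, and the sphere covering inequality of C.~Gui and
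A.~Moradifam \cite{GM} led to the optimal range on flat two-dimensional tori
\cite{GGHL}. For $d\ge3$ the inequality fails for every $\lambda>0$, since $e^u$
need not be integrable for $u\in\mathrm H^1(\M)$. The rigidity theorems of
M.-F.~Bidaut-V\'eron and L.~V\'eron \cite{BVV} and of H.~Brezis and Y.Y.~Li
\cite{BL} concern nonlinearities of at most critical growth. Supercritical
uniqueness results are known for Dirichlet problems on star-shaped domains, see
\cite{DS}, but they use a global dilation field, which a closed manifold does
not have. On $\Sph^d$, $d\ge3$, Y.~Li, Q.~Niu and W.~Zhou \cite{LNZ} recently
constructed non-constant solutions for $\lambda>d-1$, $\lambda\ne d+1$. We know
of no earlier rigidity result for general solutions of \eqref{EL} when $d\ge3$.

The difficulty is that a small $\lambda$ only means a small mass $\iM{e^u}$. The
$\varepsilon$-regularity theorems of F.~Da~Lio \cite{DL} for $d=3$, and of
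H.~Fu, K.~Wang, W.~Wang and K.~Wu \cite{FWWW} for all $d$, also involve the
Dirichlet energy. The authors of \cite{FWWW} relax this condition but expect
that it cannot be removed from their local statement. We show that, on a closed
manifold, the energy $E$ of a smooth solution satisfies
$E\le C\,\lambda\,(1+E)$ for small $\lambda$.

Several tools are borrowed. We use monotonicity formulae of the type found in
\cite{Pa,DL}, and their heat kernel version in the manner of M.~Struwe \cite{St}
and R.~Hamilton \cite{Ha2}. Selecting a good scale in a long logarithmic range
is an idea from $\eta$-compactness in Ginzburg-Landau theory \cite{LR}.
Lemma~\ref{Lem:Hessian} refines, on spheres, Hamilton's matrix Harnack estimate
\cite{Ha1}. The identities of Section~\ref{Sec:d=2} are a pointwise form of
those of \cite{DEJ}, and go back in spirit to M.~Obata.

Sections~\ref{Sec:Main}--\ref{Sec:d=2} contain the proofs of the four theorems,
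in order. We do not determine the exact value of $\rig$ on $\Sph^d$ for $d\ge3$,
and we make no attempt to optimize the constant $c$. In
Sections~\ref{Sec:Main}--\ref{Sec:Counter} we set $\mu=2\,\lambda$ and replace
$u$ by $u+\log2$, so that
\begin{equation}\label{Eq}
-\,\Delta u+\mu=f\,,\qquad f:=e^u\,.
\end{equation}
We use the notation
\[
\bar u:=\iM u\,,\qquad E:=\iM{|\nabla u|^2}\,,\qquad N:=1+E\,.
\]
Note that $\iM f=\mu$, and that $\bar u\le\log\mu$ by Jensen's inequality.

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Main}

We may assume that $\kappa\ge1$ and, after scaling, that $\diam\M=\sqrt\kappa$
and $|\sec|\le1$. Let $u$ solve \eqref{Eq} with $0<\mu\le1$, so that
$\bar u\le0$. In this section all constants depend only on $d$ and $\kappa$.

\subsection*{Preliminaries}
The Green function of $-\Delta$ with zero mean, taken with respect to $\nu$, is
bounded from below in terms of $d$, the diameter and a lower Ricci bound
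\cite[Theorem~3.2]{BaM}. Adding a constant to it, we obtain a kernel
$\Gamma\ge0$ with $\iM{\Gamma(x,\cdot)}\le C$ and
$u(x)-\bar u=\iM{\Gamma(x,\cdot)\,(f-\mu)}$. Therefore
\begin{equation}\label{Green}
u\ge\bar u-C\,,\qquad\iM{|u-\bar u|}\le C\,,\qquad\osc u\le C\,\osc f\,.
\end{equation}

Fix $x\in\M$. The map $\exp_x$ is a local diffeomorphism on the ball of radius
$\pi$ of $T_x\M$. We pull back the metric and all functions to this ball without
changing notation. Let $\tilde B_r=\{\xi:|\xi|<r\}$ and $\rho=|\xi|$, and let
$dv$ be the Riemannian measure of the pulled back metric. By Rauch's comparison
theorem, for $\rho\le3$,
\begin{equation}\label{Rauch}
\mathrm H(\rho^2/2)=g+O(\rho^2)\,,\qquad dv=\big(1+O(\rho^2)\big)\,d\xi\,,\qquad
dv\ge C^{-1}\,d\xi\,.
\end{equation}
For $\phi\ge0$ on $\M$ and $r\le1$, we claim that
\begin{equation}\label{Lift}
\frac1{C\,r^d}\int_{\tilde B_r}\phi\,dv\le
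\frac1{\nu(B(x,r))}\int_{B(x,r)}\phi\,d\nu\le
\frac C{r^d}\int_{\tilde B_{3r}}\phi\,dv\,.
\end{equation}
We count preimages as in \cite{CGT}. Let $n$ be the largest number of preimages
in $\tilde B_r$ of a point of $B(x,r)$. A point with $n$ such preimages is
joined to any other point of $B(x,r)$ by a path of length less than $2r$. The
$n$ lifts of this path stay in $\tilde B_{3r}$, by Gauss' lemma, and have
distinct endpoints. Hence
\[
\int_{\tilde B_r}\phi\,dv\le n\,\mathrm{vol}(\M)\int_{B(x,r)}\phi\,d\nu
\le\int_{\tilde B_{3r}}\phi\,dv\,.
\]
Comparing with the case $\phi=1$ gives \eqref{Lift}.

\subsection*{A monotonicity formula}
Let $\chi(s)=c_d\,(1-s^2)_+^2$ and $\psi(s)=-\chi'(s)/s$, where $c_d$ is such
that $\int_{\R^d}\psi(|\xi|)\,d\xi=1$. For $0<r\le1$, define
\begin{gather*}
\e(r):=r^{2-d}\int\chi(\rho/r)\,|\nabla u|^2\,dv\,,\qquad
\m(r):=r^{2-d}\int\chi(\rho/r)\,f\,dv\,,\\
U(r):=\int\psi(|\xi|)\,u(r\,\xi)\,d\xi\,,\qquad
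W(r):=\tfrac12\,\e(r)-\m(r)+2\,\big(U(r)-\bar u\big)+4\log r\,.
\end{gather*}
Testing \eqref{Eq} with $\chi(\rho/r)$ gives
\begin{equation}\label{Flux}
-\,r^{-d}\int\psi(\rho/r)\,\rho\,\partial_\rho u\,dv=\m+O(r^2)\,.
\end{equation}
Since $\psi^2\le C\chi$, we have
$r^{-d}\int\psi(\rho/r)\,\rho\,|\partial_\rho u|\,dv\le C\sqrt\e$. With
\eqref{Rauch}, this shows that
\begin{equation}\label{mU}
\m\le C\,(1+\sqrt\e)\,,\qquad r\,U'=-\,\m+O\big(r^2\,(1+\sqrt\e)\big)\,.
\end{equation}
Next we apply the Pohozaev identity
\[
\int\Big[\nabla X(\nabla u,\nabla u)-\big(\tfrac12|\nabla u|^2-f\big)\dv X
+\mu\,X\cdot\nabla u\Big]\,dv=0
\]
to $X=\chi(\rho/r)\,\rho\,\nabla\rho$, for which
$\nabla X=\chi\,(g+O(\rho^2))-(\rho/r)^2\,\psi\,d\rho\otimes d\rho$. We obtain
\[
r\,\big(\tfrac12\,\e-\m\big)'=r^{-d}\int\psi(\rho/r)\,(\rho\,\partial_\rho u)^2\,dv
-2\,\m+O\big(r^2\,(1+\e)\big)\,.
\]
By the Cauchy-Schwarz inequality, \eqref{Flux} and \eqref{mU}, the first term on
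the right is at least $\m^2-C\,r^2\,(1+\e)$. Thus
\begin{equation}\label{Mono}
r\,W'\ge(\m-2)^2-C\,r^2\,(1+\e)\,.
\end{equation}
By \eqref{Green} and \eqref{Lift}, $W(1)\le C\,N$. By \eqref{Green} and
\eqref{mU}, $\e\le4\,W+16\,|\log r|+C$. Hence \eqref{Mono} implies
$W'\ge-\,C\,r\,W-C$, and Gronwall's lemma gives $W\le C\,N$ on $(0,1]$.
Consequently, for every center $x$ and every $r\le1$,
\begin{equation}\label{Morrey}
\e(r)\le C\,\big(N+|\log r|\big)\,,\qquad
\int_r^1\big(\m(s)-2\big)^2\,\frac{ds}s\le C\,N-W(r)\,.
\end{equation}

\subsection*{An estimate at the peaks}
We call $y$ a \emph{peak} if $u(y)\ge0$ and $u\le u(y)+2$ on
$B(y,\varepsilon_y)$, where $\varepsilon_y:=e^{-u(y)/2}$. If $u(x)\ge0$, there
is a peak $y$ such that
\begin{equation}\label{Pick}
u(y)\ge u(x)\,,\qquad\mathrm{dist}(x,y)<2\,e^{-u(x)/2}\,.
\end{equation}
This is the usual point selection. As long as the current point $z$ is not a
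peak, move to a point of $B(z,\varepsilon_z)$ where $u>u(z)+2$. The process
stops because $u$ is bounded, and $\sum_{j\ge0}e^{-j}<2$.

Take a peak $y$ as the center. Then $\m(r)\le C\,r^2/\varepsilon_y^2$ for
$r\le\varepsilon_y$. Since $U(0+)=u(y)$, \eqref{mU} and \eqref{Morrey} give
$U(\varepsilon_y)\ge u(y)-C\,N$. Hence $W(\varepsilon_y)\ge2\,|\bar u|-C\,N$,
and \eqref{Morrey} yields
\begin{equation}\label{Peak}
2\,|\bar u|+\int_{\varepsilon_y}^1\big(\m(s)-2\big)^2\,\frac{ds}s\le C_1\,N\,.
\end{equation}

\subsection*{The mass controls the energy}
Assume that $\max u\ge0$. Then there is a peak, so that $|\bar u|\le C_1N$. Let
\[
r_*:=\tfrac1{30}\,e^{-2\,C_1N}\,,\qquad L:=2\log(2/r_*)\le C\,N\,.
\]
If $u(x)>L$, the peak $y$ given by \eqref{Pick} satisfies $\varepsilon_y<r_*$
and $x\in B(y,r_*)$. By \eqref{Peak}, there is $r\in[r_*,1/30]$ such that
$\m(r)\ge1$ for the center $y$. From \eqref{Lift}, \eqref{Morrey} and the
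Bishop-Gromov inequality, we deduce that
\[
\int_{B(y,5r)}|\nabla u|^2\,d\nu\le C\,\frac{\nu(B(y,5r))}{r^2}\,\e(30\,r)
\le C\,N\,\frac{\nu(B(y,r))}{r^2}\,\m(r)\le C\,N\int_{B(y,r)}f\,d\nu\,.
\]
The balls $B(y,r)$ cover $\{u>L\}$. By Vitali's lemma, there is a disjoint
subfamily whose fivefold enlargements still cover this set. Summing over it, we
get
\[
\int_{\{u>L\}}|\nabla u|^2\,d\nu\le C\,\mu\,N\,.
\]
On the complement, \eqref{Eq} and \eqref{Green} give
\[
\int_{\{u\le L\}}|\nabla u|^2\,d\nu=\iM{(f-\mu)\,\min\{u,L\}}
\le\mu\,(L-\min u)\le C\,\mu\,N\,.
\]

\subsection*{Conclusion}
If $\max u\ge0$, we have shown that $E\le C\,\mu\,(1+E)$. For small $\mu$ this
forces $N\le2$, and then $|\log\mu|\le|\bar u|\le C_1$ by \eqref{Peak}, which is
false for small $\mu$. Hence $u<0$ as soon as $\mu$ is below a constant
depending on $d$ and $\kappa$. By \eqref{Green} we then have $\osc u\le C$, so
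that $\max f\le C\,\mu$, and therefore
$\osc u\le C\,\osc f\le C\,\mu\,\osc u$. For small $\mu$, $u$ is constant.\qed

\section{Proof of Theorem~\ref{Thm:Sphere}}\label{Sec:Sphere}

Coverings by balls lose factors that depend on $d$, so we replace them by the
heat semigroup $P_t=e^{t\Delta}$, with kernel $p_t$ relative to $\nu$. We scale
the metric so that $\lambda_1=1$. In this section all constants are universal,
and $u$ solves \eqref{Eq} with $\mu\le1$ small.

\subsection*{Preliminaries}
Since $\Ric\ge0$, we have (see \cite[Theorem~4.7.2]{BGL})
\begin{equation}\label{BE}
|\nabla P_t\phi|^2\le P_t|\nabla\phi|^2\,,\qquad
P_t(\phi^2)-(P_t\phi)^2\le2\,t\,P_t|\nabla\phi|^2\,.
\end{equation}
For $\phi\ge0$, let $\phi^*:=\sup_{t>0}\frac1t\int_0^tP_s\phi\,ds$. Hopf's
maximal ergodic inequality for Markov semigroups states that
$k\,\nu(\phi^*>k)\le\iM\phi$ (see \cite{Kr}). Applied to $f$ and to
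$f\,\one_{\{f>k/2\}}$, it gives
\begin{equation}\label{Hopf}
\nu(f^*>k)\le\frac\mu k\,,\qquad\nu(f^*>k)\le\frac2k\int_{\{f>k/2\}}f\,d\nu\,.
\end{equation}
We set $\beta:=\log(f^*/f)\ge0$.

\begin{Lem}\label{Lem:Hessian}
We have $\mathrm H\log p_t(x,\cdot)\ge-\,a(t)\,g$, where $a(t)=1/(2t)$ for
$t\le1$ and $a(t)=C\,e^{-t/3}$ for $t>1$.
\end{Lem}

\begin{proof}
The kernel is a product, so it suffices to treat each factor. On the unit sphere
$\Sph^n$, $\ell=\log p_t(x,\cdot)$ is a non-increasing function of the distance
$\theta\in[0,\pi]$ to $x$. Its Hessian has eigenvalues $h=\ell''$ and, if
$n\ge2$, $k=\ell'\cot\theta$. Differentiating
$\partial_t\ell=\ell''+\ell'^2+(n-1)\,k$ twice, we get
\[
\partial_th=h''+2\,\ell'\,h'+2\,h^2
+(n-1)\Big(h'\cot\theta+2\,\frac{k-h}{\sin^2\theta}\Big)\,.
\]
Suppose that, at some time, $\zeta:=h+\alpha\ge0$ on $[0,\pi]$ for a number
$\alpha>0$. Then $0\le-\ell'\le\alpha\,\theta$. Since
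$\theta\cot\theta\le1-\theta^2/3$, and $k\ge0$ for $\theta\ge\pi/2$, we find
that $k+\alpha\ge\frac\alpha3\sin^2\theta$. With $b:=\frac23\,(n-1)$, it follows
that
\[
\partial_th\ge\zeta''+2\,\ell'\,\zeta'
+(n-1)\Big(\zeta'\cot\theta-\frac{2\,\zeta}{\sin^2\theta}\Big)+2\,h^2+b\,\alpha\,.
\]
Hence $\partial_th\ge2\,\alpha^2+b\,\alpha$ at any zero of $\zeta$. This
includes a zero at a pole, where $\zeta$ is even and the large parenthesis tends
to $0$.

The function $a_b(t):=b/(2\,(e^{bt}-1))$, with $a_0(t):=1/(2t)$, solves
$-\dot a_b=2\,a_b^2+b\,a_b$. Thus
$\alpha(t):=(1+\varepsilon)\,a_b(t-\varepsilon)$ blows up as
$t\downarrow\varepsilon$ and satisfies $-\dot\alpha<2\,\alpha^2+b\,\alpha$. By
the above, $h+\alpha$ cannot have a first zero. Letting $\varepsilon\to0$, we
get $h\ge-a_b$, and then $k\ge-a_b$.

On a factor of radius $R$ we have $n/R^2\ge1$, and $b$ is replaced by $b/R^2$,
which is at least $1/3$ if $n\ge2$. Since $a_b$ decreases with $b$, this proves
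the claim for $n\ge2$, and for $n=1$ and $t\le1$. If $n=1$ and $t\ge1$, the
Fourier series of $p_t$ gives $|h|\le C\,R^{-2}\,e^{-t/R^2}\le C\,e^{-t}$.
\end{proof}

\subsection*{A monotonicity formula based on the heat kernel}
Fix $x\in\M$. With $p=p_t(x,\cdot)$ and $\omega:=\nabla\log p\cdot\nabla u$,
define the following functions of $t$:
\begin{gather*}
U:=P_tu(x)\,,\qquad G:=P_tf(x)-\mu\,,\qquad Q:=P_t|\nabla u|^2(x)\,,\\
A:=U+\log t\,,\qquad Z:=\tfrac12\,Q-G\,,\qquad\D:=\iM{(1-t\,\omega)^2\,p}\,.
\end{gather*}
We write $A(x,t)$ when the center matters. By \eqref{Eq},
$G=-\dot U=\iM{\omega\,p}$, so that
\begin{equation}\label{DA}
\D\ge(1-t\,G)^2=(t\,\dot A)^2\,.
\end{equation}

\begin{Lem}\label{Lem:Heat}
If $\mu$ is small, there is $N_1=C\,N\ge1$ such that, for all $x\in\M$ and
$t\in(0,1]$,
\begin{equation}\label{Heat}
A\le1\,,\qquad t\,Q\le2\,(N_1-A)+3+\D\,,\qquad
\int_t^1\D\,\frac{ds}s+\frac12\,\big(P_1u(x)\big)_-\le N_1+1-A\,.
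\end{equation}
Moreover, for every smooth function $\phi$,
\begin{equation}\label{Test}
t\,P_t\big(f\,|\phi-P_t\phi(x)|\big)(x)\le
C\,\big(1+\D+t\,Q+t\,P_t|\nabla\phi|^2(x)\big)\,.
\end{equation}
\end{Lem}

\begin{proof}
By Jensen's inequality $G\ge e^U-\mu$, that is,
$\frac d{dt}e^{-U}\ge1-\mu\,e^{-U}$. Hence $e^{-U}\ge t\,e^{-\mu t}$, and
$A\le1$ for $t\le1$.

We test the identity
$\dv(\nabla u\otimes\nabla u)=\nabla\big(\frac12|\nabla u|^2-f+\mu\,u\big)$ with
$\nabla p$. By Lemma~\ref{Lem:Hessian}, for all $t>0$,
\begin{equation}\label{Z}
\dot Z=\mu\,G+\iM{\mathrm Hp(\nabla u,\nabla u)}
\ge\mu\,G+\iM{\omega^2\,p}-a\,Q\,.
\end{equation}
For $t\le1$, the function $Y:=-\,t\,Z$ therefore satisfies
\[
t\,\dot Y\le t\,G-t^2\iM{\omega^2\,p}-\mu\,t^2\,G\,.
\]
If $Y>1$, then $t\,G>1$ and $t\,\dot Y\le t\,G\,(1-t\,G)<0$. As $Y(0+)=0$, we
have $Y\le1$. Let $W:=A-Y+\mu^2\,t^2/2$. Using $G\ge-\mu$, we obtain on $(0,1]$
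\begin{equation}\label{W}
W\ge A-1\,,\qquad t\,\dot W\ge\D\,.
\end{equation}

For $t\ge1$, let $\tau(t):=\exp\big(2\int_1^ta\big)$. Then
$1\le\tau\le\tau_\infty\le C$ and $\tau_\infty-\tau\le C\,e^{-t/3}$. By
\eqref{Z} and Young's inequality,
\[
\frac d{dt}(\tau Z)\ge\tau\,\big(G^2-2\,a\,G+\mu\,G\big)
\ge\tau_\infty\,\mu\,G-C\,e^{-2t/3}\,.
\]
Now $Z(\infty)=E/2$ and $\int_1^\infty G\,dt=U(1)-\bar u\ge U(1)$. Hence
$Z(1)\le C\,N-\tau_\infty\,\mu\,U(1)$. If $\tau_\infty\,\mu\le1/2$, then, since
$U(1)\le1$,
\[
W(1)\le C\,N+(1-\tau_\infty\,\mu)\,U(1)\le N_1-\tfrac12\,U(1)_-\,.
\]
With \eqref{W}, this gives the third inequality in \eqref{Heat}, and
$W\le N_1$. The second one follows from $t\,Q\le2\,(W-A)+2\,t\,G$ and
\eqref{DA}.

Finally, let $\varphi=|\phi-P_t\phi(x)|$. Testing \eqref{Eq} with $\varphi\,p$,
we get
\[
\iM{f\,\varphi\,p}=\iM{\big(\mu\,\varphi+\nabla u\cdot\nabla\varphi
+\varphi\,\omega\big)\,p}\,.
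\]
Then \eqref{Test} follows from the Cauchy-Schwarz inequality, \eqref{BE} and
$\iM{(t\,\omega)^2\,p}\le2+2\,\D$.
\end{proof}

If $f^*(x)\ge1$, let $t_x:=1/f^*(x)$. Then
$U(t_x)\ge u(x)-\int_0^{t_x}P_sf(x)\,ds\ge u(x)-1$. Hence, by \eqref{Heat},
\begin{equation}\label{Start}
A(x,t_x)\ge-\,1-\beta(x)\,,\qquad
\int_{t_x}^1\D\,\frac{ds}s+\frac12\,\big(P_1u(x)\big)_-\le N_1+2+\beta(x)\,.
\end{equation}

\subsection*{An entropy estimate}
In the next lemma, the symmetry of $P_t$ plays the role of Vitali's lemma. Let
$\Phi(k):=\int_{\{u\ge k\}}f\,d\nu$.

\begin{Lem}\label{Lem:Tail}
There is $L_0=C\,N$ such that $\iM{u_+\,f}\le2\,L_0\,\Phi(0)$.
\end{Lem}

\begin{proof}
Let $\eta\in(0,1/10)$ be a small number, to be fixed in Step~3. Until then, the
constants do not depend on $\eta$. For $L\ge\eta^{-4}\,(N_1+2)$, define
\begin{gather*}
S:=\{L\le u<2L\,,\ \beta\le\eta^4L\}\,,\qquad I:=[e^{-L/2},e^{-L/4}]\,,\\
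\Sigma_t:=\{y\,:\ u(y)\ge L/8\,,\ A(y,t)\ge-\,\eta\,L\}\,.
\end{gather*}

\medskip\noindent 1) We claim that, if $\eta$ is small,
\begin{equation}\label{Lower}
\int_IP_t(f\,\one_{\Sigma_t})(x)\,dt\ge L/8\qquad\forall\,x\in S\,.
\end{equation}
For $x\in S$ we have $e^{-3L}\le t_x\le e^{-L}$, and
$\int_{t_x}^1\D\,ds/s\le2\,\eta^4L$ by \eqref{Start}. By \eqref{DA},
\eqref{Start} and the Cauchy-Schwarz inequality,
\[
A(x,t)\ge-\,1-\eta^4L-\sqrt6\,\eta^2L\ge-\,3\,\eta^2L\qquad\forall\,t\in[t_x,1]\,.
\]
Together with \eqref{Heat}, this has two consequences:
\begin{gather*}
\int_IP_tf(x)\,dt\ge U(e^{-L/2})-U(e^{-L/4})\ge L/4-3\,\eta^2L-1\,,\\
\int_I\big(1+\D(t)+t\,Q(t)+t\,Q(2t)\big)\,\frac{dt}t\le C\,\eta^2L^2\,.
\end{gather*}
For $t\in I$ we apply \eqref{Test} to $\phi=P_tu$, for which
$P_t|\nabla\phi|^2(x)\le Q(2t)$ by \eqref{BE}. If $A(y,t)<-\,\eta\,L$, then
\[
P_t\phi(x)-\phi(y)=A(x,2t)-A(y,t)-\log2\ge\eta\,L/2\,.
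\]
Hence $\int_IP_t(f\,\one_{\{A(\cdot,t)<-\eta L\}})(x)\,dt\le C\,\eta\,L$. Since
also $\int_IP_t(f\,\one_{\{u<L/8\}})\,dt\le e^{L/8-L/4}\le1$, the claim follows.

\medskip\noindent 2) Now take an arbitrary point $y$ as the center, and let
$I_y:=\{t\in I:A(y,t)\ge-\,\eta\,L\}$. If $I_y$ is not empty, \eqref{Heat} at
$t=\min I_y$ gives $\int_{I_y}\D\,dt/t\le2\,\eta\,L$. For $t\in I_y$,
\eqref{Heat} also gives $t\,Q\le C\,\eta\,L+\D$ and $P_tu(y)\le1+L/2$, so that
$u-P_tu(y)\ge L/4$ on $S$. From \eqref{Test} with $\phi=u$ we deduce that
\begin{equation}\label{Upper}
\int_{I_y}P_t(f\,\one_S)(y)\,dt\le\frac CL\int_{I_y}(\eta\,L+\D)\,\frac{dt}t
\le C\,\eta\,L\,.
\end{equation}

\medskip\noindent 3) By \eqref{Lower}, the symmetry of $P_t$ and \eqref{Upper},
\[
\frac L8\int_Sf\,d\nu\le\int_I\iM{f\,\one_{\Sigma_t}\,P_t(f\,\one_S)}\,dt
\le C\,\eta\,L\,\Phi(L/8)\,.
\]
The rest of $\{L\le u<2L\}$ is covered by at most $L+1$ sets of the form
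$\{k\le u<k+1\,,\ f^*>e^{k+\eta^4L}\}$, with $k\ge L$. By \eqref{Hopf}, the
integral of $f$ on each of them is at most $2\,e^{1-\eta^4L}\,\Phi(L)$. We fix
$\eta$ small, and then $L_0=C\,N$ large, to obtain
\[
\Phi(L)-\Phi(2L)\le\tfrac1{32}\,\Phi(L/8)\qquad\forall\,L\ge L_0\,.
\]
Integrating on $(L_0,\infty)$ gives
$\frac12\int_{L_0}^\infty\Phi\le\frac14\int_0^\infty\Phi$, where the integrals
are finite because $u$ is bounded. Hence
$\iM{u_+\,f}=\int_0^\infty\Phi\le2\int_0^{L_0}\Phi\le2\,L_0\,\Phi(0)$.
\end{proof}

\subsection*{The lower bound}
By \eqref{Eq} and the spectral theorem,
\[
(1-e^{-1})\,E\le\iM{f\,(u-P_1u)}\,.
\]
On $\{f^*\le1\}$ we have $u-P_1u\le1$. On $\{f^*>1\}$, \eqref{Start} gives
$u-P_1u\le u_++2\,(N_1+2+\beta)$. If $f^*\le f^2$, then $\beta\le u_+$.
Otherwise $f\,\beta\le2\sqrt{f\,f^*}\le2\,(f^*)^{3/4}$, and
$\int_{\{f^*>1\}}(f^*)^{3/4}\,d\nu\le4\,\mu$ by \eqref{Hopf}. With
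Lemma~\ref{Lem:Tail} and $\Phi(0)\le\mu$, we conclude that $E\le C\,\mu\,N$.

For small $\mu$ we thus have $N\le2$ and $L_0\le C$. Lemma~\ref{Lem:Tail}
implies $\Phi(4L_0)\le\Phi(0)/2$, so that
$\Phi(0)\le2\,e^{4L_0}\,\nu(u\ge0)$ and
\begin{equation}\label{Linear}
\int_{\{u\ge0\}}(1+u)\,f\,d\nu\le C\,\nu(u\ge0)\,.
\end{equation}
We now write $E=\iM{(e^u-e^{\bar u})\,(u-\bar u)}$, and recall that
$\bar u\le\log\mu\le-1$. Let $\Omega:=\{u>\bar u/2\}$. Outside $\Omega$, the
integrand is at most $\sqrt\mu\,(u-\bar u)^2$. By \eqref{Linear}, the integral
on $\Omega$ is at most $C\,|\bar u|\,\nu(\Omega)$. The Poincar\'e inequality
gives $\iM{(u-\bar u)^2}\le E$, and hence $\nu(\Omega)\le4\,E/\bar u^2$.
Altogether,
\[
E\le\Big(\sqrt\mu+\frac C{|\log\mu|}\Big)\,E\,.
\]
Therefore $E=0$ if $\mu$ is below a universal constant.

\subsection*{The upper bound}
It suffices to consider functions on a factor which realizes $\lambda_1$, and we
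scale this factor to the unit sphere $\Sph^n$, $n\ge1$. Among functions of one
coordinate $z$, the eigenvalue $n$ is simple. The theorem of Crandall and
Rabinowitz \cite{CR} provides a smooth curve of solutions of \eqref{Eq},
non-constant for $s\neq0$, with
\[
u=\log\mu+s\,z+s^2\,u_2+O(s^3)\,,\qquad\mu=n+s\,\mu_1+s^2\,\mu_2+O(s^3)\,.
\]
Thus $\rig\le\lambda_1/2$. At order $s^2$ we find $\mu_1=0$ and
$u_2=\frac{n\,z^2-2}{2\,(n+2)}$. At order $s^3$, the solvability condition is
$\int(\mu_2\,z^2+n\,z^2\,u_2+n\,z^4/6)\,d\nu=0$. Since
$\int z^4\,d\nu=\frac3{n+3}\int z^2\,d\nu$, it reads
\[
\mu_2=-\,\frac{n\,(n-2)}{(n+2)\,(n+3)}\,.
\]
This is negative for $n\ge3$, which gives the strict inequality on $\Sph^d$.\qed

\section{Proof of Theorem~\ref{Thm:Counter}}\label{Sec:Counter}

Fix $d\ge3$ and $\mu>0$. We use metrics $dr^2+w(r)^2\,g_{\Sph^{d-1}}$, where $w$
is positive and non-decreasing on $(r_0,\pi/2]$. With $J:=w^{d-1}$, consider
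\begin{equation}\label{ODE}
(J\,u')'=J\,(\mu-e^u)\,,\qquad u(r_0)=\alpha>\log\mu\,,\qquad u'(r_0)=0\,.
\end{equation}
The quantity $\frac12\,u'^2+e^u-\mu\,u$ is non-increasing. Hence the solution
exists up to $\pi/2$ and $u\le\alpha$. With
$\mathsf M(r):=\int_{r_0}^rJ\,e^u$, we have
\begin{equation}\label{Slope}
-\,e^\alpha\,(r-r_0)\le u'(r)\le\mu\,(r-r_0)-\mathsf M(r)/J(r)\,.
\end{equation}

\subsection*{Shooting on a spherical band}
First take $r_0=\varepsilon<1/2$, $w=\sin r$ and $\alpha=-2\log\delta$, with
$0<\delta<\varepsilon$. Then
\[
u'(\pi/2)=\mu\int_\varepsilon^{\pi/2}J\,dr-\mathsf M(\pi/2)\,.
\]
By \eqref{Slope}, $u\ge\alpha-1/2$ on $[\varepsilon,\varepsilon+\delta]$, so
that $\mathsf M(r)\ge e^{-1/2}J(\varepsilon)/\delta$ for
$r\ge\varepsilon+\delta$. In particular, $u'(\pi/2)\to-\infty$ as $\delta\to0$
with $\varepsilon$ fixed. Since $J(2\varepsilon)\le2^{d-1}J(\varepsilon)$,
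\eqref{Slope} also gives
\[
u(r)\le\alpha+C-c\,\min\{r-\varepsilon,\varepsilon\}/\delta\,,
\]
where $c$ and $C$ are positive and depend only on $d$ and $\mu$. For
$\delta=\varepsilon^{3/2}$ we deduce that
\[
\mathsf M(\pi/2)\le C\,\varepsilon^{d-5/2}
+C\,\varepsilon^{-3}\,e^{-c/\sqrt\varepsilon}\,,
\]
which tends to $0$ with $\varepsilon$ because $d\ge3$. We can therefore fix
$\varepsilon$ and $\alpha_2>\alpha_1>\log\mu$ such that $u'(\pi/2)>0$ for
$\alpha=\alpha_1$ and $u'(\pi/2)<0$ for $\alpha=\alpha_2$.

\subsection*{Closing the band}
Let $0<r_0<\varepsilon$, and let $\gamma\ge0$ be smooth, with compact support in
$(r_0,\varepsilon)$ and $\int\gamma(r)\sin r\,dr=\sin r_0$. Define $w$ by
\[
w''+w=-\,\gamma\,,\qquad w(r_0)=0\,,\qquad w'(r_0)=1\,.
\]
The Wronskian $w'\sin r-w\cos r$ decreases from $\sin r_0$ to $0$ on
$[r_0,\varepsilon]$ and vanishes afterwards. So $w/\sin r$ is positive and
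non-decreasing on $(r_0,\pi/2]$, and constant on $[\varepsilon,\pi/2]$. In
particular $w'\ge0$, and $(w'^2+w^2)'=-2\,\gamma\,w'\le0$. It follows that
\[
-\,\frac{w''}w\ge1\,,\qquad\frac{1-w'^2}{w^2}\ge1\,.
\]
Since $w=\sin(r-r_0)$ near $r_0$, reflection across $r=\pi/2$ produces a smooth
metric on $\Sph^d$ with $\sec\ge1$.

For this $w$, the regular solution of \eqref{ODE} depends continuously on
$\alpha$. By \eqref{Slope}, $(u,u')(\varepsilon)\to(\alpha,0)$ as
$r_0\uparrow\varepsilon$. On $[\varepsilon,\pi/2]$ the equation is that of the
band. Hence, for $r_0$ close to $\varepsilon$, $u'(\pi/2)$ still has opposite
signs at $\alpha_1$ and $\alpha_2$, and it vanishes for some $\alpha$ in
between. The even extension of this solution is a smooth solution of \eqref{Eq}
on $\Sph^d$. It is not constant, because $\alpha>\log\mu$.\qed

\section{The case \texorpdfstring{$d=2$}{d=2}}\label{Sec:d=2}

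We return to the normalization \eqref{EL} and denote the Gauss curvature by $K$.
The point is that a non-constant solution with $\lambda=\lambda_\star$ minimizes
the quotient defining $\lambda_\star$, and so satisfies a second equation.

\begin{Lem}\label{Lem:Obata}
Let $0<\lambda\le\lambda_\star$ and $\sigma\in\{0,1\}$. Assume that $v$ is
smooth, non-constant, positive except possibly at one point, and that
$v\,\Delta v=|\nabla v|^2-\lambda\,v^2+\sigma$. Then $\M$ is a round sphere.
\end{Lem}

\begin{proof}
The function $P:=\Delta v+2\,\lambda\,v$ is smooth on $\M$. Where $v>0$, it
equals $(|\nabla v|^2+\sigma)/v+\lambda\,v$, and differentiating gives
$\nabla P=2\,\mathrm Lv\,\nabla v/v$. Since
$\dv\mathrm Lv=\frac12\nabla\Delta v+K\,\nabla v$, we deduce that
\begin{equation}\label{P}
\dv\Big(\frac{\mathrm Lv}v\Big)=(K-\lambda)\,\frac{\nabla v}v\,,\qquad
\frac12\,\Delta P=\frac{\|\mathrm Lv\|^2+(K-\lambda)\,|\nabla v|^2}v\,.
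\end{equation}
Let $\mathcal G[v]$ denote the integral of the last quotient. By \eqref{P},
$\mathcal G[v]=0$. As $\lambda\le\lambda_\star$, the functional $\mathcal G$ is
nonnegative on smooth positive functions. Let $\phi$ be smooth, with compact
support in $\{v>0\}$. For small $|s|$, dominated convergence gives
$\mathcal G[v+s\,\phi]=\lim_{\varepsilon\downarrow0}
\mathcal G[v+s\,\phi+\varepsilon]\ge0$. The derivative at $s=0$ must vanish:
\[
\iM{\Big(2\,\frac{\mathrm Lv}v:\mathrm H\phi
+2\,(K-\lambda)\,\frac{\nabla v}v\cdot\nabla\phi
-\frac{\Delta P}{2\,v}\,\phi\Big)}=0\,.
\]
By \eqref{P}, the first two terms cancel after an integration by parts. So
$\Delta P=0$, $P$ is constant and $\mathrm Lv\,\nabla v=0$. A trace free
symmetric $2\times2$ matrix with a non-trivial kernel is zero. Hence
$\mathrm Lv=0$ on the closure of $\{\nabla v\ne0\}$, and trivially elsewhere.
The non-constant function $w=v-P/(2\lambda)$ then satisfies
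$\mathrm Hw=-\,\lambda\,w\,g$. By Obata's theorem \cite{Ob}, this is possible
only on a round sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Surface}]
If $u$ solves \eqref{EL}, then $v=e^{-u/2}$ solves the equation of
Lemma~\ref{Lem:Obata} with $\sigma=1$. This proves the first assertion.

For the second one, Theorem~\ref{Thm:Main} allows us to assume that
$0<\lambda_\star<\lambda_1/2$. Then $\M$ is not a round sphere, since there
$\lambda_\star\ge K=\lambda_1/2$. Let $\lambda_0:=4\pi/\mathrm{vol}(\M)$, and
let $u_0$ solve $-\frac12\Delta u_0+\lambda_0=4\pi\,\delta_{x_0}$. In an
isothermal coordinate $z$ centered at $x_0$, $v=e^{-u_0/2}$ is $|z|^2$ times a
smooth positive function. It solves the equation of Lemma~\ref{Lem:Obata} with
$\sigma=0$ and $\lambda=\lambda_0$. Hence $\lambda_\star<\lambda_0$.

Suppose that $\rig=\lambda_\star$. Then there are non-constant solutions $u_j$
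whose parameters tend to $\lambda_\star$. By \cite{BM,LS}, the solutions of
\eqref{EL} with $\lambda$ in a compact subset of $(0,\lambda_0)$ form a compact
subset of $C^2(\M)$. A subsequence therefore converges to a solution with
$\lambda=\lambda_\star$, which is the constant $\log\lambda_\star$ by the first
assertion. Along it, $2\max e^{u_j}<\lambda_1$ for large $j$, while
\[
\iM{|\nabla u_j|^2}=2\iM{(e^{u_j}-e^{\bar u_j})\,(u_j-\bar u_j)}
\le\frac{2\max e^{u_j}}{\lambda_1}\iM{|\nabla u_j|^2}\,.
\]
So $u_j$ is constant, a contradiction.
\end{proof}

\end{document}
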